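# THE EXACT UNDERESTIMATION EXPONENT OF PENALIZED LIKELIHOOD ORDER ESTIMATORS

Claude

*Autonomous unpublished manuscript*

We consider the estimation of the order of an i.i.d. sample within a sequence of nested models. Chambaz (2006) bounded the probability that two penalized maximum likelihood estimators underestimate the order. He left open whether, outside exponential models, they reach the error exponent allowed by Stein's lemma. We determine their exponents. Our upper bound holds for every sublinear penalty and is attained by all sufficiently large ones. It is attained by all the usual penalties, AIC and BIC included, in analytic models, singular or not, and in mixtures of natural exponential families.

For these mixtures, among which are the Gaussian location and Poisson mixtures, the answer to the open question is negative. The exponent of both estimators is strictly smaller than Stein's at every distribution of order at least two, with or without a prior bound on the order. The loss is due to the likelihood criterion, since a minimum distance estimator always reaches Stein's exponent.

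**1. Introduction.** This paper is about the efficiency of penalized maximum likelihood in order identification. The order is an integer which measures the complexity of a distribution, such as the number of components of a mixture. A good estimator underestimates it with exponentially small probability. We compute the exponent for penalized likelihood and compare it with the best possible one.

1.1. *Description of the problem.* Let $Z_1,\dots,Z_n$ be i.i.d. with distribution $P^\star$ on a Polish space $\mathcal Z$, and let $\Pi_K=\{P_\theta:\theta\in\Theta_K\}$, $K\ge1$, be nested models. The order $K^\star$ is the smallest $K$ such that $P^\star\in\Pi_K$. Throughout, $2\le K^\star<\infty$ and $K_0=K^\star-1$.

Let $H$ denote relative entropy. When one of its arguments is a set, the infimum over that set is meant. By Theorem 6 of [3], a consistent estimator cannot have an underestimation probability smaller than $\exp(-ne^{\mathrm S}+o(n))$, where
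$$e^{\mathrm S}=H(\Pi_{K_0}|P^\star).$$
We call $e^{\mathrm S}$ the Stein exponent.

1.2. *Efficiency issues.* The main result of [3], its Theorem 7, is an exponential upper bound on the underestimation probabilities of two penalized likelihood estimators, $\widehat K_n^{\mathrm L}$ and $\widehat K_n^{\mathrm G}$. Theorem 8 there refines the bound for differentiable models, and Theorem 9 shows that $\widehat K_n^{\mathrm G}$ reaches $e^{\mathrm S}$ in exponential models. The discussion which follows these theorems leaves the following questions open.

1. What are the true exponents of the two estimators?
2. Are they equal to $e^{\mathrm S}$ beyond exponential models, and notably in the location mixture example?

1.3. *Results in perspective.* Optimal underestimation exponents are known for Markov chains [7] and hidden Markov models [9] on finite alphabets, and in some autoregressive problems [2]. Fuh and Pang [8] recently gave a Chernoff-type exponent for the comparison by BIC of an underfitted hidden Markov model with the true one. They assume identifiability and a nonsingular Fisher information, which fail for mixtures. Their optimality statement compares penalized likelihood criteria with one another.

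For mixtures, strong consistency without a prior bound is proved in [11], and exponential bounds for Bayesian estimators in [4]. Gassiat and Naulet [10] obtain the minimax exponents over separated Gaussian mixtures with at most $K$ atoms, up to a factor $e^{O(K)}$, using a spectral estimator. These works do not give the exponent of penalized likelihood in a mixture model, nor decide whether it equals $e^{\mathrm S}$.

Likelihood methods are known to lose large deviations efficiency in some other problems; see [14] for estimation in curved families and [18] for testing on finite alphabets. Theorem 4 below is in the same spirit.

*The new results.* They are as follows.

- Theorem 1 gives the best exponential bound which is valid for all sublinear penalties. It requires no differentiability and, in finite-dimensional Hölder models, no exponential moment.
- Theorem 2 shows that in analytic models this bound is the exact exponent for all the usual penalties.
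- Theorem 3 gives the exact exponent for mixtures of a natural exponential family, and proves that it is always strictly smaller than $e^{\mathrm S}$. In dimension one, it covers every such family with infinite support.
- Theorem 4 is a converse to the optimality of penalized likelihood in exponential models.

Theorem 1 uses a sieve condition which differs from that of [3]. A change is unavoidable: Proposition 2 shows that the assumptions stated in Theorem 7 of [3] are compatible with a polynomial decay.

1.4. *Organization of the paper.* Section 2 contains the definitions and assumptions. The results are stated and discussed in Section 3 and illustrated in Section 4. The theorems are proved in the Appendix.

**2. Notation and preliminaries.** We write $Qf=\int f\,dQ$, and $\mathbb P_n$ for the empirical measure. The letters $c,C$ denote positive constants which may change from line to line.

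2.1. *The two estimators.* Let $p_\theta$ be the density of $P_\theta$ with respect to a $\sigma$-finite measure $\mu$, let $p^\star=p_{\theta^\star}$ be that of $P^\star$, and set
$$\ell_\theta=\log p_\theta,\qquad g_\theta=\log(p_\theta/p^\star),\qquad G_K=\sup_{\theta\in\Theta_K}|g_\theta|,$$
$$\operatorname{crit}(n,K)=n\sup_{\theta\in\Theta_K}\mathbb P_n\ell_\theta-\operatorname{pen}(n,K).$$
The local estimator $\widehat K_n^{\mathrm L}$ is the smallest $K$ with $\operatorname{crit}(n,K)\ge\operatorname{crit}(n,K+1)$. The global estimator $\widehat K_n^{\mathrm G}$ is the smallest maximizer of $\operatorname{crit}(n,K)$ over the integers $K\le K_{\max}$. Either is infinite if no such integer exists. We assume $K^\star\le K_{\max}\le\infty$, and $K_{\max}=\infty$ means that no prior bound is used.

2.2. *Basic assumptions.* The following are always in force. They are implied by the basic assumptions of [3].

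A1. The $\Theta_K$ are nested compact metric spaces, on which $\theta\mapsto\ell_\theta(z)$ is finite and continuous for every $z$.

A2. $G_K\in L^1(P^\star)$ for every $K$.

A3. $\operatorname{pen}(n,K)$ is nonnegative, nondecreasing in $K$, and $o(n)$ for each $K$.

Two further conditions will be invoked explicitly.

(N) *Sieve condition.* For all $K\le K_0$ and $\alpha,\beta>0$, there are sets $N_n\subset\Theta_K$ such that, for large $n$, $|N_n|\le e^{\alpha n}$ and
$$P^\star\Big\{\max_{\theta\in\Theta_K}\mathbb P_n\ell_\theta>\max_{t\in N_n}\mathbb P_n\ell_t+\alpha\Big\}\le e^{-\beta n}.$$

(P) *Gap condition.* $\liminf_n[\operatorname{pen}(n,K+1)-\operatorname{pen}(n,K)]>0$ for all $K\le K_0$.

Condition (P) holds for AIC, for BIC and for the penalties shown to be consistent in [3]. As in [3], $\mathcal L_\tau$ (resp. $\mathcal M_\tau$) is the set of functions $f$ such that $P^\star e^{a|f|}<\infty$ for some (resp. every) $a>0$.

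LEMMA 1. *Condition* (N) *holds if each $K\le K_0$ satisfies one of the following.*

(i) *$G_K\in\mathcal M_\tau$.*

(ii) *$\Theta_K\subset\mathbb R^d$ and $|\ell_\theta-\ell_t|\le W|\theta-t|^a$ on $\Theta_K$, where $a>0$ and $W$ has moments of all orders under $P^\star$.*

(iii) *There is $W\in\mathcal L_\tau$ such that, for each $\delta>0$, some finite set $N\subset\Theta_K$ contains, for every $\theta\in\Theta_K$, a point $t$ with $\ell_\theta\le\ell_t+\delta W$.*

2.3. *Relative entropy.* We recall some standard facts; see [6]. The function $H(\cdot|P^\star)$ is convex. Its level sets are compact for weak convergence, and the corresponding sets of densities are weakly sequentially compact in $L^1(P^\star)$. Moreover,
$$Qf\le H(Q|P^\star)+\log P^\star e^f.\tag{1}$$
In particular, every $f\in\mathcal L_\tau$ is $Q$-integrable when $H(Q|P^\star)<\infty$. If $H(P_t|P^\star)<\infty$, $h$ is bounded and $P_th=0$, then, as $s\to0$,
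$$H((1+sh)P_t|P^\star)=H(P_t|P^\star)+sP_t(hg_t)+O(s^2).\tag{2}$$
Lower bounds will come from Stein's lemma.

LEMMA 2 [1]. *If the sets $B_n\subset\mathcal Z^n$ satisfy $\liminf_n Q^{\otimes n}(B_n)>0$, then $\liminf_n n^{-1}\log P^\star(B_n)\ge-H(Q|P^\star)$.*

**3. Efficiency results.**

3.1. *Underestimation error exponent.* Let $K<K'$. For a probability measure $Q$ with $QG_{K'}<\infty$, the gain of the larger model over the smaller one is
$$\Delta_{K,K'}(Q)=\max_{\theta\in\Theta_{K'}}Qg_\theta-\max_{\theta\in\Theta_K}Qg_\theta .$$
For $\alpha\ge0$, define
$$E_\alpha(K,K')=\inf\{H(Q|P^\star):QG_{K'}<\infty,\ \Delta_{K,K'}(Q)\le\alpha\},$$
and let $E(K,K')=\sup_{\alpha>0}E_\alpha(K,K')$. The two exponents are
$$e^{\mathrm L}=\min_{K\le K_0}E(K,K+1),\qquad e^{\mathrm G}=\sup_{K^\star\le K'\le K_{\max}}E(K_0,K'),$$
where $K'$ ranges over integers. We say that *the exponents are exact* if
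$$\lim_{n\to\infty}\frac1n\log P^\star\{\widehat K_n^{\mathrm L}<K^\star\}=-e^{\mathrm L},\qquad
\lim_{n\to\infty}\frac1n\log P^\star\{\widehat K_n^{\mathrm G}<K^\star\}=-e^{\mathrm G}.$$

THEOREM 1. *Assume* (N).

(a) *For every penalty,*
$$\limsup_{n\to\infty}\frac1n\log P^\star\{\widehat K_n^{\mathrm L}<K^\star\}\le-e^{\mathrm L},\qquad
\limsup_{n\to\infty}\frac1n\log P^\star\{\widehat K_n^{\mathrm G}<K^\star\}\le-e^{\mathrm G}.$$

(b) *There are numbers $r(n,K)\ge0$, with $r(n,K)=o(n)$ for each $K$, such that the exponents are exact whenever $\operatorname{pen}(n,K)-\operatorname{pen}(n,K-1)\ge r(n,K)$ for all $n$ and $K\ge2$.*

(c) *We have $e^{\mathrm L}\le e^{\mathrm G}$ and*
$$0<-\log\max_{t\in\Theta_{K_0}}\int\sqrt{p_tp^\star}\,d\mu\ \le\ e^{\mathrm G}\ \le\ e^{\mathrm S}.\tag{3}$$
*Moreover, $e^{\mathrm L}>0$ if $g_\theta\in\mathcal L_\tau$ for all $\theta\in\Theta_{K^\star}$ and $H(P^\star|\Pi_{K+1})<H(P^\star|\Pi_K)$ for all $K\le K_0$.*

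(d) *If $G_{K'}\in\mathcal M_\tau$, then $E(K,K')=E_0(K,K')<\infty$, and the infimum defining $E_0(K,K')$ is attained.*

*Comment on Theorem* 1. The penalty $K\log(n+1)+\sum_{k\le K}r(n,k)$ is admissible in [3] and satisfies the condition in (b). Hence no bound which holds for all admissible penalties can improve on (a).

Theorem 8 of [3] assumes, among other things, that the $G_K$ belong to $\mathcal M_\tau$. By (d), its exponents are $e^{\mathrm L}$ and $E(K_0,K^\star)$. Its differentiability assumption is therefore superfluous, and its bound for $\widehat K_n^{\mathrm L}$ is sharp. Its bound for $\widehat K_n^{\mathrm G}$ is sharp if $K_{\max}=K^\star$, and can otherwise be strictly weaker than ours (Section 4.3).

The threshold $r$ depends on $P^\star$ and is not explicit. It cannot be removed in general (Section 4.4). The next two theorems replace it by (P).

THEOREM 2. *Let $K_{\max}<\infty$ and $\Theta=\Theta_{K_{\max}}\subset\mathbb R^d$. Suppose that $(\theta,z)\mapsto g_\theta(z)$ has a measurable extension to $U\times\mathcal Z$ which is holomorphic in $\theta$, where $U\subset\mathbb C^d$ is a bounded open neighborhood of $\Theta$. Suppose also that $|g_\theta|\le W$ for all $\theta\in U$, with $W^2\in\mathcal L_\tau$. Then the exponents are exact for every penalty satisfying* (P).

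Neither identifiability nor a nonsingular information is required, and the $\Theta_K$ are arbitrary compact sets. For instance, the theorem applies to regression by $\tanh$ networks with bounded covariates and Gaussian noise of known variance.

3.2. *Mixture models.* Let $\mathcal Z=\mathbb R^q$ and consider the natural exponential family
$$\gamma_m(z)=e^{m\cdot z-\phi(m)},\qquad\phi(m)=\log\int e^{m\cdot z}\,d\mu(z).$$
Let $M$ be a compact subset of the interior of $\{\phi<\infty\}$. Let $\Theta_K$ be the set of probability measures on $M$ supported by at most $K$ points, with the weak topology, and let $p_\theta=\int\gamma_m\,d\theta(m)$. For a mixing distribution $t$, define the set of probability measures
$$\mathcal C_t=\{Q:\ Q(\gamma_m/p_t)\le1\text{ for all }m\in M\},$$
and put
$$e^{\mathrm M}=\inf_{t\in\Theta_{K_0}}H(\mathcal C_t|P^\star).$$

THEOREM 3. *Suppose that the support of $\mu$ contains a product $I_1\times\dots\times I_q$ of infinite subsets of $\mathbb R$. Then, for every $P^\star$ of order $K^\star\ge2$, every $K_{\max}\in[K^\star,\infty]$ and every penalty satisfying* (P), *the exponents are exact and*
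$$0<e^{\mathrm L}=e^{\mathrm G}=e^{\mathrm M}<e^{\mathrm S}<\infty.$$

*Comment on Theorem* 3. The inequalities defining $\mathcal C_t$ are Lindsay's gradient conditions [15]: under $Q$, the mixing distribution $t$ maximizes the expected log-likelihood among all mixing distributions. The estimators are misled by every such $Q$, whereas the Stein exponent accounts only for $Q=P_t$. The strict inequality says that the most likely misleading sample never resembles a mixture of lower order.

The support condition holds for Gaussian location families in any dimension, for Poisson families, and for gamma and negative binomial families of known shape. It cannot simply be dropped: for Bernoulli distributions and $|M|=2$, each $\mathcal C_t$ is an interval whose point nearest to $P^\star$ is $P_t$, so that $e^{\mathrm M}=e^{\mathrm S}$. Gaussian mixtures with unknown variances are not covered.

3.3. *Optimal underestimation error exponent.* In the setting of Theorem 2, let $t$ be an interior point of $\Theta$. Let $\mathcal T_t$ be the span of $1,\partial_1\ell_t,\dots,\partial_d\ell_t$, modulo null functions. Call $t$ *regular* if $H(P_t|P_\theta)\ge c|\theta-t|^2$ for all $\theta\in\Theta$.

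THEOREM 4. *Let the assumptions of Theorem 2 hold.*

(a) *If $e^{\mathrm S}=H(P_t|P^\star)$ for a regular $t\in\Theta_{K_0}$ such that $g_t\notin\mathcal T_t$, then $e^{\mathrm G}<e^{\mathrm S}$.*

(b) *If every $t\in\Theta_{K_0}$ is interior to $\Theta$ and satisfies $g_t\in\mathcal T_t$, then $e^{\mathrm G}=e^{\mathrm S}$.*

(c) *Let $K_{\max}=2$ and $\Theta_1=\{t\}$ with $t$ regular, and let the assumptions hold for every $P^\star\in\Pi_2\setminus\Pi_1$. Then $e^{\mathrm G}=e^{\mathrm S}$ for all these $P^\star$ if and only if $\Pi_2$ is contained in an exponential family of dimension $d$.*

The losses in Theorems 3 and 4 are avoidable. The argument is the classical one of universal testing [17, 20], applied to a minimum distance estimator of the kind introduced in [12].

Let $f_1,f_2,\ldots:\mathcal Z\to[0,1]$ be continuous functions which determine weak convergence, and let $d_w(P,Q)=\sum_j2^{-j}|Pf_j-Qf_j|$. Given $2\log n\le v_n=o(n)$, set
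$$\widetilde K_n=\inf\Big\{K:\ d_w(\mathbb P_n,\Pi_K)\le\frac{1+\sqrt{2v_n}}{2\sqrt n}\Big\}.$$

PROPOSITION 1. *Under* A1 *alone, $\widetilde K_n$ is strongly consistent,*
$$P^\star\{\widetilde K_n>K^\star\}\le e^{-v_n}\qquad\text{and}\qquad\lim_{n\to\infty}n^{-1}\log P^\star\{\widetilde K_n<K^\star\}=-e^{\mathrm S}.$$

PROOF. The variable $d_w(\mathbb P_n,P^\star)$ has mean at most $1/(2\sqrt n)$, and changes by at most $1/n$ when one observation is modified. The bounded differences inequality gives the overestimation bound. The same bound under each $P_t\in\Pi_{K_0}$, together with Lemma 2, shows that the lower limit is at least $-e^{\mathrm S}$.

By Scheffé's lemma, $\Pi_{K_0}$ is compact, so $e^{\mathrm S}>0$. Let $F_\delta$ be its closed $\delta$-neighborhood for $d_w$. By Sanov's theorem, the upper limit is at most $-H(F_\delta|P^\star)$. This tends to $-e^{\mathrm S}$ as $\delta\downarrow0$, because the level sets are compact. Consistency follows from the Borel–Cantelli lemma. $\square$

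**4. Benchmark examples.** The first two examples come from [3]. The others concern the sharpness of Theorem 1.

4.1. *Location mixture example.* One observes $Z_i=X_i+\sigma e_i$, where $\sigma$ is known, $e_i$ is standard Gaussian and the independent hidden variable $X_i$ takes $K^\star$ values in a given compact set. This is the model of Section 3.2 with $\mu=\mathcal N(0,\sigma^2)$ and $m$ equal to the mean divided by $\sigma^2$.

By Theorem 3, the two estimators have the same exponent. It depends neither on the prior bound nor on the penalty satisfying (P), and it is never optimal. At every $P^\star$, the estimator $\widetilde K_n$ underestimates exponentially less often than BIC.

4.2. *Various regressions example.* One observes $(X_i,Y_i)$, with $Y_i=\sum_{k\le K^\star}\theta_k^\star\varphi_k(X_i)+\sigma e_i$. The $\varphi_k$ are bounded and orthonormal under the law of $X_i$, and the coefficients lie in a compact set containing $0$. For finite $K_{\max}$, Theorem 2 applies with $W=C(1+|y|)$, and $e^{\mathrm S}=(\theta^\star_{K^\star})^2/(2\sigma^2)$.

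Let $\vartheta$ be $\theta^\star$ with its $k$th coordinate replaced by $0$. Up to a constant, $P_\vartheta g_\theta=-|\theta-\vartheta|^2/(2\sigma^2)$, so $\Delta_{k-1,k}(P_\vartheta)=0$. Therefore
$$e^{\mathrm L}\le\min_{2\le k\le K^\star}(\theta_k^\star)^2/(2\sigma^2).$$
Thus $\widehat K_n^{\mathrm L}$ is suboptimal in this exponential model as soon as $|\theta^\star_k|<|\theta^\star_{K^\star}|$ for some $2\le k<K^\star$.

4.3. *Curved example.* Let $P_\theta$ be Gaussian on $\mathbb R^2$ with mean $\theta$ and identity covariance. Take $\Theta_1=\{(1,0)\}$, $\Theta_2$ the unit circle, $\Theta_3$ the centered disc of radius $2$, and $\theta^\star=(-1,0)$. Then $e^{\mathrm S}=2$.

The least relative entropy of a law with mean $x$ is $|x-\theta^\star|^2/2$. For such a law, $\Delta_{1,2}$ vanishes if and only if $x\in\mathbb R_+\times\{0\}$, and $\Delta_{1,3}$ vanishes if and only if $x=(1,0)$. Hence $e^{\mathrm G}=1/2$ if $K_{\max}=2$, and $e^{\mathrm G}=2$ if $K_{\max}=3$. Both bounds on $e^{\mathrm G}$ in (3) are attained.

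4.4. *Two counterexamples.* The first one shows that (N) cannot be omitted.

PROPOSITION 2. *There is a model satisfying* A1, A2 *and all the assumptions of Theorem 7 in* [3] *in which, for every penalty, both estimators underestimate the order with probability at least $cn^{-3}$.*

PROOF. Let $P^\star=\mu$ be uniform on $[0,1]$. Let $p_\infty$ equal $1/2$ on $[0,1/2]$ and $3/2$ elsewhere. For $j\ge2$, divide $U_j=((j+1)^{-2},j^{-2}]$ into finitely many intervals $I$ of length $|I|\le e^{-2j}$, and set
$$p_I=(1-e^j|I|)p_\infty+e^j\mathbf 1_I .$$
Let $\Theta_1$ be the one-point compactification of this countable set of intervals, the added point having density $p_\infty$. For $K\ge2$, let $\Theta_K$ consist of $\Theta_1$ and an isolated point $\theta^\star$.

Each $z$ lies in at most one interval, so A1 holds. All the densities exceed $1/4$. We have $G_K\le j+1$ on $U_j$ and $G_K\le\log4$ elsewhere, so there is an integrable bracket. Each $\ell_\theta$ is bounded. Since $P^\star e^{|\ell_\theta|}\le5$, the family $\{\ell_\theta\}$ is bounded for the Orlicz norm of $\mathcal L_\tau$. Hence $\{Q\ell_\theta:\theta\in\Theta_K\}$ is bounded when $Q$ is a continuous linear form on $\mathcal L_\tau$. By A1, it is also bounded when $Q$ is an empirical measure. This gives assumption (ii) of that theorem, and its other assumptions are now clear.

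If $Z_1\in U_{2n}$, the interval containing $Z_1$ has log-likelihood at least $2n-(n-1)\log4>0$, whereas $\theta^\star$ has log-likelihood $0$. Both estimators then equal $1$. This event has probability $|U_{2n}|\sim1/(4n^3)$. $\square$

The step of [3] which fails here is its Lemma C.1, where a sieve chosen for one linear form is used for the neighboring ones. The bounds in its Theorem 8 remain valid, by Lemma 1(i) and Theorem 1.

The second example shows that (P) does not suffice in Theorem 1(b). Let $\Pi_1$ contain only the uniform law on $[0,1]$. For $K\ge 2$, let $\Pi_K$ consist of the densities $p\ge1/2$ with $|p(x)-p(y)|\le|x-y|^{1/2}$, with the uniform metric. Lemma 1(i) applies. Given any sample, put $u(z)=\frac12\min_i|z-Z_i|^{1/2}$. Then $p=1-u+\int u$ belongs to $\Pi_2$, and $p(Z_i)\ge1+1/(8\sqrt n)$ for all $i$. With a penalty $o(\sqrt n)$, underestimation is therefore impossible for large $n$, although $e^{\mathrm G}\le e^{\mathrm S}<\infty$.

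## APPENDIX A: PROOFS FOR GENERAL MODELS

**A.1. Proof of Lemma 1.** (i) Let $\omega_\delta(z)$ be the supremum of $|\ell_\theta(z)-\ell_t(z)|$ over the pairs in $\Theta_K$ at distance at most $\delta$. Then $\omega_\delta\le2G_K$, and $\omega_\delta\to0$ pointwise as $\delta\to0$. With $\lambda=(\beta+1)/\alpha$, choose $\delta$ such that $P^\star e^{\lambda\omega_\delta}\le e$. By Markov's inequality, $P^\star\{\mathbb P_n\omega_\delta>\alpha\}\le e^{-\beta n}$, so a finite $\delta$-net is suitable.

(ii) Take a net of mesh $\delta_n=e^{-\alpha n/(2d)}$ with $O(e^{\alpha n/2})$ points. The probability in (N) is at most $nP^\star\{W>\alpha\delta_n^{-a}\}$. Apply Markov's inequality with a high enough moment.

(iii) Choose $a>0$ with $P^\star e^{aW}<\infty$. Then $P^\star\{\delta\mathbb P_nW>\alpha\}\le(e^{-a\alpha/\delta}P^\star e^{aW})^n\le e^{-\beta n}$ for small $\delta$. $\square$

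**A.2. Proof of Theorem 1.** The definitions give
$$\widehat K_n^{\mathrm L}=K\ \Longrightarrow\ n\Delta_{K,K+1}(\mathbb P_n)\le\operatorname{pen}(n,K+1)-\operatorname{pen}(n,K)\ \Longrightarrow\ \widehat K_n^{\mathrm L}\le K.\tag{A.1}$$
Likewise, with $K'$ ranging from $K^\star$ to $K_{\max}$,
$$\begin{aligned}&\forall K',\ n\Delta_{K_0,K'}(\mathbb P_n)\le\operatorname{pen}(n,K')-\operatorname{pen}(n,K_0)\\
&\qquad\Longrightarrow\ \widehat K_n^{\mathrm G}<K^\star\ \Longrightarrow\ \forall K',\ n\Delta_{K_0,K'}(\mathbb P_n)\le\operatorname{pen}(n,K').\end{aligned}\tag{A.2}$$

(a) We use Csiszár's conditioning argument [5]. Fix $K\le K_0$, $K'>K$, $t\in\Theta_K$ and $\alpha>0$, and consider
$$B_t=\{\mathbb P_n(g_\theta-g_t)\le2\alpha\text{ for all }\theta\in\Theta_{K'}\}.$$
If $P^\star(B_t)>0$, let $Q$ be the conditional law of $Z_1$ given $B_t$. It has a bounded density with respect to $P^\star$, so $QG_{K'}<\infty$. By symmetry, $Q$ is the conditional expectation of $\mathbb P_n$, so $\Delta_{K,K'}(Q)\le2\alpha$.

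The conditional law of the whole sample has relative entropy $-\log P^\star(B_t)$ with respect to $(P^\star)^{\otimes n}$. By superadditivity, this is at least $nH(Q|P^\star)$. Hence $P^\star(B_t)\le\exp(-nE_{2\alpha}(K,K'))$. A union bound over $t\in N_n$ gives, for large $n$,
$$P^\star\{\Delta_{K,K'}(\mathbb P_n)\le\alpha\}\le\exp\big(n\alpha-nE_{2\alpha}(K,K')\big)+e^{-\beta n}.$$
Use (A.1), (A.2) and A3, then let $\beta\to\infty$ and $\alpha\to0$.

(b) We treat $\widehat K_n^{\mathrm G}$, and may assume $e^{\mathrm G}<\infty$. For $j\ge1$, let $K_j=\min(K^\star+j,K_{\max})$. Choose $Q_j$ with
$$Q_jG_{K_j}<\infty,\qquad\Delta_{K_0,K_j}(Q_j)\le1/j,\qquad H(Q_j|P^\star)\le e^{\mathrm G}+1/j.$$
By A1, the uniform law of large numbers holds on $\Theta_{K_j}$ under $Q_j$. Lemma 2 then provides integers $n_1<n_2<\cdots$ such that
$$P^\star\{\Delta_{K_0,K_j}(\mathbb P_n)\le2/j\}\ge b_{n,j}:=\exp\big(-n(e^{\mathrm G}+2/j)\big)\qquad(n\ge n_j).$$
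Let $n_j\le n<n_{j+1}$. Set $r(n,K)=2n/j$ for $K\le K_j$. For $K_j<K\le K_{\max}$, take $r(n,K)$ so large that
$$P^\star\{n\Delta_{K_0,K}(\mathbb P_n)>r(n,K)\}\le2^{-K}b_{n,j}.$$
Set $r=0$ in all other cases. Then $r(n,K)=o(n)$ for each $K$, and (A.2) gives $P^\star\{\widehat K_n^{\mathrm G}<K^\star\}\ge b_{n,j}/2$.

For $\widehat K_n^{\mathrm L}$, replace $(K_0,K_j)$ by a fixed pair $(K,K+1)$ attaining $e^{\mathrm L}$ and use (A.1). Finally, take the larger of the two thresholds.

(c) Clearly $e^{\mathrm L}\le E(K_0,K^\star)\le e^{\mathrm G}$. If $\Delta_{K_0,K^\star}(Q)\le\alpha$, then $Qg_t\ge-\alpha$ for some $t\in\Theta_{K_0}$. By (1) with $f=g_t/2$,
$$H(Q|P^\star)\ge-\alpha/2-\log\int\sqrt{p_tp^\star}\,d\mu.$$
The integral is smaller than $1$, and is continuous in $t$ by Scheffé's lemma. This proves the lower bound in (3).

For the upper bound, let $t\in\Theta_{K_0}$ with $H(P_t|P^\star)<\infty$, and let $Q_j$ be $P_t$ conditioned on $\{G_{K'}\le j\}$. Then $H(Q_j|P^\star)\to H(P_t|P^\star)$. By Jensen's inequality, for all $\theta\in\Theta_{K'}$,
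$$Q_j(g_\theta-g_t)\le\log Q_j(p_\theta/p_t)\le-\log P_t\{G_{K'}\le j\}\longrightarrow0.$$
Hence $E(K_0,K')\le H(P_t|P^\star)$.

For the last assertion, suppose that $E(K,K+1)=0$ for some $K\le K_0$. There are $Q_j$ with $H(Q_j|P^\star)\to0$ and $\Delta_{K,K+1}(Q_j)\to0$. By Pinsker's inequality, $Q_j\to P^\star$ in total variation. Truncate $g_t$ to $[-a,a]$, and apply (1) to the excess $(g_t-a)^+$, recalling that $P^\star e^{g_t}=1$. Uniformly in $t\in\Theta_K$, this gives
$$Q_jg_t\le P^\star g_t+P^\star(G_K-a)^++\log(1+e^{-a})+o(1).$$
For a fixed $\theta\in\Theta_{K+1}$, (1) also gives $Q_jg_\theta\ge-s^{-1}\log P^\star e^{-sg_\theta}-o(1)$. The first term on the right tends to $P^\star g_\theta$ as $s\downarrow0$. Letting $a\to\infty$ and $s\downarrow0$, we obtain
$$\liminf_j\Delta_{K,K+1}(Q_j)\ge H(P^\star|\Pi_K)-H(P^\star|\Pi_{K+1})>0,$$
a contradiction.

(d) Write $G=G_{K'}$ and $E=E(K,K')$. For $t\in\Theta_K$ we have $E\le E_0(K,K')\le H(P_t|P^\star)\le P^\star(Ge^G)<\infty$. Choose $Q_j$ with $\Delta_{K,K'}(Q_j)\le1/j$ and $H(Q_j|P^\star)\le E+1/j$. Along a subsequence, their densities converge weakly in $L^1(P^\star)$ to that of some $Q$ with $H(Q|P^\star)\le E$.

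Suppose that $0\le f_i\le2G$ and $f_i\to0$ pointwise. Inequality (1), applied to $\lambda f_i$ with $\lambda$ large, shows that the integral of $f_i$ tends to $0$ uniformly on each level set of $H(\cdot|P^\star)$. Apply this to $G\mathbf 1\{G>i\}$ and to the modulus $\omega_{1/i}$ on $\Theta_{K'}$. The functions $\theta\mapsto Q_jg_\theta$ then converge pointwise to $Qg_\theta$ and are equicontinuous. So they converge uniformly, and $\Delta_{K,K'}(Q)=0$. $\square$

## APPENDIX B: PROOFS FOR ANALYTIC MODELS

**B.1. Proof of Theorem 2.** Tightness of the likelihood ratio in well-specified analytic models is obtained in [16] by resolution of singularities. We need a version under a misspecified law. We derive it from the closure theorem for ideals ([13], Section 6.3): if holomorphic functions converge uniformly near a point, and their germs belong to an ideal of the ring of holomorphic germs at that point, then so does the germ of the limit.

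Since $W\in\mathcal M_\tau$, Theorem 1(a) and (d) apply. Fix $K<K'\le K_{\max}$. Let $Q_0$ attain $E_0(K,K')$, and let $t\in\Theta_K$ maximize $Q_0g_\theta$ over $\Theta_{K'}$. For $\varepsilon\in(0,1)$, set
$$Q=(1-\varepsilon)Q_0+\varepsilon P_t,\qquad k_\theta=g_\theta-g_t,\qquad N(\theta)=P_t|k_\theta|.$$
By convexity, $H(Q|P^\star)\le E(K,K')+\varepsilon H(P_t|P^\star)<\infty$. In particular, $QW^2<\infty$.

Write $H_\theta=H(P_t|P_\theta)$. The inequality $\log x\le x-1$ and Pinsker's inequality give
$$N(\theta)=H_\theta+2P_tk_\theta^+\le H_\theta+\sqrt{2H_\theta}.$$
As $H_\theta$ is bounded, it follows that
$$Qk_\theta\le-\varepsilon H_\theta\le-cN(\theta)^2\qquad(\theta\in\Theta_{K'}).\tag{B.1}$$

Regard $k(z):\theta\mapsto k_\theta(z)$ as an element of the separable Hilbert space of square integrable holomorphic functions on $U$. Its norm is at most $CW(z)$, and convergence in this space implies locally uniform convergence. Let $V_0$ be the space of the integrals $P_t(hk)$, with $h$ bounded and complex-valued, and let $V$ be its closure. A vector orthogonal to $V$ is orthogonal to $k(z)$ for $P_t$-almost every $z$. By separability, $k(z)\in V$ for $P_t$-almost every $z$, and hence for $Q$-almost every $z$. We claim that
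$$|\psi(\theta)|\le C\|\psi\|N(\theta)\qquad(\psi\in V,\ \theta\in\Theta_{K'}).\tag{B.2}$$

Each element of $V_0$ is bounded on $\Theta_{K'}$ by a multiple of $N$. Let $\psi\in V$. By the closure theorem, near any point of $\Theta_{K'}$ it is a finite combination of elements of $V_0$ with holomorphic coefficients. By compactness, $|\psi|\le C_\psi N$ on $\Theta_{K'}$. The uniform boundedness principle, applied to the forms $\psi\mapsto\psi(\theta)/N(\theta)$ with $N(\theta)>0$, yields (B.2).

Under $Q^{\otimes n}$, the vector $\xi_n=\sqrt n(\mathbb P_n-Q)k$ belongs to $V$. By (B.1) and (B.2),
$$n\Delta_{K,K'}(\mathbb P_n)\le\sup_{\theta\in\Theta_{K'}}\big\{C\sqrt n\|\xi_n\|N(\theta)-cnN(\theta)^2\big\}\le C\|\xi_n\|^2.$$
By the central limit theorem in Hilbert space, $\xi_n$ converges in law to a centered Gaussian vector. Such a vector gives positive probability to every open ball centered at $0$. Thus, for every $\eta>0$,
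$$\liminf_nQ^{\otimes n}\{n\Delta_{K,K'}(\mathbb P_n)\le\eta\}>0.$$
Applying Lemma 2 and letting $\varepsilon\to0$, we get
$$\liminf_nn^{-1}\log P^\star\{n\Delta_{K,K'}(\mathbb P_n)\le\eta\}\ge-E(K,K').$$
Choose $\eta$ smaller than the lower limits in (P). The result follows from (A.1) for the pairs $(K,K+1)$, and from (A.2) for the pair $(K_0,K_{\max})$. $\square$

**B.2. Proof of Theorem 4.** At an interior point $t$, Cauchy's estimates give
$$|\nabla\ell_t|\le CW,\qquad|\ell_\theta-\ell_t-(\theta-t)\cdot\nabla\ell_t|\le CW|\theta-t|^2\qquad(\theta\in\Theta).$$

(a) By the Hahn–Banach theorem in $L^1(P_t)$, there is a bounded $h$ with $P_t(hv)=0$ for all $v\in\mathcal T_t$ and $P_t(hg_t)<0$. For small $s>0$, the probability measure $Q_s=(1+sh)P_t$ satisfies
$$Q_s(g_\theta-g_t)\le(-c+Cs)|\theta-t|^2\le0\qquad(\theta\in\Theta).$$
Hence $e^{\mathrm G}\le H(Q_s|P^\star)$, and this is smaller than $e^{\mathrm S}$ for small $s$ by (2).

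(b) Let $Q$ attain $E_0(K_0,K_{\max})$, and let $t\in\Theta_{K_0}$ maximize $Qg_\theta$ over $\Theta$. Then $Q\nabla\ell_t=0=P_t\nabla\ell_t$, so $Q$ and $P_t$ agree on $\mathcal T_t$. By (1), $e^{\mathrm G}=H(Q|P^\star)\ge Qg_t=P_tg_t\ge e^{\mathrm S}$.

(c) If equality always holds, (a) shows that every $\ell_\theta-\ell_t$ lies in $\mathcal T_t$. So $\Pi_2$ lies in the exponential family with statistic $\nabla\ell_t$.

Conversely, suppose that all the $\ell_\theta-\ell_t$ lie in a space of dimension $d+1$ containing the constants. This space contains $\mathcal T_t$. By regularity, the Fisher information at $t$ is positive definite, so $\dim\mathcal T_t=d+1$. The two spaces coincide, and (b) applies. $\square$

## APPENDIX C: PROOFS FOR MIXTURE MODELS

We have $|\ell_\theta(z)|\le C(1+|z|)$ for all mixing distributions, and $|z|$ has an exponential moment under each $P_\theta$. Hence A1 and A2 hold, and $e^{\mathrm S}<\infty$.

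Let $\delta\in(0,1/2)$. By compactness of the simplex, finitely many weight vectors $\pi'$ suffice to ensure that every weight vector $\pi$ satisfies $(1-\delta)\pi\le\pi'$ coordinatewise for one of them. Moving the atoms to a finite $\delta$-net of $M$, we obtain condition (iii) of Lemma 1 with $W=C(1+|z|)$. Thus Theorem 1 applies.

**C.1. Upper bound.** We show that $e^{\mathrm L}\ge e^{\mathrm M}$. Let $K\le K_0$ attain $e^{\mathrm L}$, which is finite. Choose $Q_j$ with $\Delta_{K,K+1}(Q_j)\le1/j$ and $H(Q_j|P^\star)\le e^{\mathrm L}+1/j$. Let $t_j$ maximize $Q_jg_\theta$ over $\Theta_K$. Along a subsequence, $t_j\to t$ and $Q_j\to Q$ weakly, with $H(Q|P^\star)\le e^{\mathrm L}$.

For $m\in M$ and $0<s\le1/2$, the measure $(1-s)t_j+s\delta_m$ belongs to $\Theta_{K+1}$. Hence
$$Q_j\log(1-s+s\gamma_m/p_{t_j})\le1/j.$$
The integrand is jointly continuous in $(z,t_j)$ and is at least $-2s$. Therefore $Q\log(1-s+s\gamma_m/p_t)\le0$. Divide by $s$ and let $s\downarrow0$. Fatou's lemma gives $Q(\gamma_m/p_t)\le1$. Thus $Q\in\mathcal C_t$, and $e^{\mathrm M}\le e^{\mathrm L}\le e^{\mathrm G}$.

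**C.2. An interpolation lemma.** Fix $t\in\Theta_{K_0}$. Let $A$ be its support and $\rho(m)$ the distance from $m$ to $A$. Let $D$ be a closed cube containing $M$ in its interior, and let $\|\cdot\|$ be the norm of $C^2(D)$. Put $J\psi=(\psi(a),\nabla\psi(a))_{a\in A}$. By Taylor's formula,
$$J\psi=0\quad\Longrightarrow\quad|\psi|\le C\|\psi\|\rho^2\ \text{ on }D.\tag{C.1}$$

Let $\mathcal B$ be the space of bounded measurable functions on $\mathbb R^q$ with compact support. For $h\in\mathcal B$, or for $h\ge0$, set
$$\Phi h(m)=\int e^{m\cdot z}h(z)\,d\mu(z).$$
Then, for $m\in M$,
$$P_t(h\gamma_m/p_t)=e^{-\phi(m)}\Phi h(m),\qquad P_th=\sum_{a\in A}t(\{a\})e^{-\phi(a)}\Phi h(a).\tag{C.2}$$

LEMMA C.1. *There is a linear map $R:\mathbb R^{|A|(q+1)}\to\mathcal B$ such that $J\Phi R$ is the identity. There is also $h_0\in\mathcal B$ such that $\Phi h_0=0$ on $A$ and $\Phi h_0\le-\rho^2$ on $D$.*

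PROOF. Let $Y$ be the closure of $\Phi\mathcal B$ in $C^2(D)$. Taking for $h$ normalized indicators of small balls, we see that $Y$ contains $m\mapsto e^{m\cdot z}$ for every $z$ in the support of $\mu$.

By Rolle's theorem, a nonzero combination of $N$ distinct real exponentials has at most $N-1$ real zeros, counted with multiplicity. Let $A_i$ be the set of $i$th coordinates of the points of $A$, and consider the functions $y\mapsto e^{sy}$, $s\in I_i$. With $2|A_i|$ of them, one can interpolate any values and first derivatives on $A_i$. With $2|A_i|+1$ of them, one obtains a nonzero $\psi_i$ vanishing to second order on $A_i$. These zeros are exactly double and there are no others. After a change of sign if necessary, $\psi_i\le-c\operatorname{dist}(\cdot,A_i)^2$ on the $i$th side of $D$.

Let $A'=A_1\times\dots\times A_q$, and let $\rho'$ be the distance to $A'$. By taking tensor products, any values and gradients on $A'$ can be interpolated in $Y$. In particular, $J$ is onto from $Y$. Since its range is finite-dimensional, it is onto from the dense subspace $\Phi\mathcal B$. This gives $R$.

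Pick $s_j\in I_j$ for each $j$. The function $\psi(m)=\sum_i\psi_i(m_i)\prod_{j\ne i}e^{s_jm_j}$ belongs to $Y$, vanishes with its gradient on $A'$, and is at most $-c\rho'^2$. Choose $\chi\in Y$ with zero gradient on $A'$, equal to $0$ on $A$ and to $-1$ on $A'\setminus A$. If $a'$ is a point of $A'$ nearest to $m$, then $\chi(m)\le\chi(a')+C\rho'(m)^2$. For small $\varepsilon>0$, the function $\psi_0=\psi+\varepsilon\chi$ therefore satisfies $J\psi_0=0$ and $\psi_0\le-c\rho^2$ on $D$.

Choose $h\in\mathcal B$ with $\Phi h$ close to $\psi_0$, and put $h'=h-RJ\Phi h$. Then $\Phi h'$ is close to $\psi_0$ and $J\Phi h'=0$. By (C.1), a positive multiple of $h'$ is a suitable $h_0$. $\square$

**C.3. Lower bound.** The next lemma replaces an element of $\mathcal C_t$ by one with compact support and a quadratic margin.

LEMMA C.2. *Let $Q\in\mathcal C_t$ with $H(Q|P^\star)<\infty$, and let $\eta>0$. There is a compactly supported probability measure $Q'$ such that $H(Q'|P^\star)\le H(Q|P^\star)+\eta$ and, for some $c>0$,*
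$$Q'(\gamma_m/p_t)\le1-c\rho(m)^2\qquad(m\in M).\tag{C.3}$$

PROOF. Write $Q=wP_t$. By (C.2), $\Phi w\le e^\phi$ on $M$, with equality on $A$ because $P_tw=1$. Let $\kappa=1/(2\sup|h_0|)$ and
$$\bar w=(1-\varepsilon)w+\varepsilon(1+\kappa h_0)\ge\varepsilon/2.$$
Then $\bar Q=\bar wP_t$ is a probability measure, and $\Phi\bar w\le e^\phi-\varepsilon\kappa\rho^2$ on $M$, with equality on $A$. By convexity, we can fix $\varepsilon>0$ such that $H(\bar Q|P^\star)\le H(Q|P^\star)+\eta/2$.

Let $u_j=\bar w\mathbf 1\{|z|>j\}$, and let $\zeta_j$ be the vector of the integrals $\int e^{a\cdot z}u_j\,d\mu$ and $\int ze^{a\cdot z}u_j\,d\mu$, $a\in A$. Since $e^{a\cdot z}\le Cp_t(z)$ and $|z|$ is $\bar Q$-integrable by (1), we have $\zeta_j\to0$. The functions $h_j=R\zeta_j$ are supported in a fixed compact set and tend to $0$ uniformly. Also $\|\Phi h_j\|\to0$.

Let $a\in A$ be nearest to $m\in M$. The inequality $e^{m\cdot z}\ge e^{a\cdot z}(1+(m-a)\cdot z)$ gives
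$$\Phi u_j(m)\ge\Phi h_j(a)+(m-a)\cdot\nabla\Phi h_j(a)\ge\Phi h_j(m)-C\|\Phi h_j\|\rho(m)^2.$$
Set $w_j=\bar w-u_j+h_j$. For large $j$, we have $0\le w_j\le2\bar w$ and $\Phi w_j\le e^\phi-\varepsilon\kappa\rho^2/2$ on $M$, with equality on $A$. By (C.2), $w_jP_t$ is a compactly supported probability measure satisfying (C.3). Since $w_j/\bar w\to1$ boundedly, $H(w_jP_t|P^\star)\to H(\bar Q|P^\star)$. $\square$

The likelihood ratio over all mixing distributions is studied in [19] for well-specified Gaussian and Poisson mixtures. In our misspecified setting, the margin (C.3) allows a direct argument.

LEMMA C.3. *Let $Q'$ be compactly supported and satisfy* (C.3). *Then, for every $\eta>0$,*
$$\liminf_nQ'^{\otimes n}\Big\{\sup_\theta n\mathbb P_n(\ell_\theta-\ell_t)\le\eta\Big\}>0,$$
*where $\theta$ ranges over all probability measures on $M$.*

PROOF. All functions of $z$ are restricted to the support of $Q'$. Let $V\subset L^2(Q')$ be the span of the functions $\gamma_a/p_t$ and of the coordinates of $\nabla_m\gamma_a/p_t$, $a\in A$. It is finite-dimensional and contains the constants.

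Given $\theta$, put $x=p_\theta/p_t-1$ and $v=\int\rho^2\,d\theta$. Both are bounded uniformly in $\theta$, and $Q'x\le-cv$ by (C.3). Expand each $\gamma_m$ to first order, with integral remainder, at a nearest point of $A$. This gives $x=y+r$, where
$$y\in V,\qquad|r|\le Cv,\qquad|(\mathbb P_n-Q')r|\le\epsilon_nv.$$
Here $\epsilon_n$ is the supremum of the norm of $(\mathbb P_n-Q')(\nabla_m^2\gamma_m/p_t)$ over the convex hull of $M$. It tends to $0$ in probability by the uniform law of large numbers.

Let $\xi_n$ be the norm of the linear form $\sqrt n(\mathbb P_n-Q')$ on $V$. With probability tending to one, $\epsilon_n\le c/2$ and $\mathbb P_ny^2\ge\|y\|_2^2/2$ for all $y\in V$. We have $x^2\ge y^2/2-Cv$, and $\log(1+x)\le x-bx^2$ for all small enough $b>0$. Take such a $b$ with $bC\le c/2$. On the above event, for every $\theta$,
$$\mathbb P_n\log(1+x)\le(-c+\epsilon_n+bC)v+\frac{\xi_n\|y\|_2}{\sqrt n}-\frac b4\|y\|_2^2\le\frac{\xi_n^2}{bn}.$$
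Finally, $\xi_n$ converges in law to the norm of a centered Gaussian vector, which is smaller than $\sqrt{b\eta}$ with positive probability. $\square$

Take $\eta$ smaller than the lower limits in (P). For large $n$, on the event of Lemma C.3, both estimators are at most $K_0$, by (A.1) and (A.2). Apply Lemmas 2 and C.2, then optimize over $t\in\Theta_{K_0}$ and $Q\in\mathcal C_t$. For either estimator $\widehat K_n$,
$$\liminf_nn^{-1}\log P^\star\{\widehat K_n<K^\star\}\ge-e^{\mathrm M}.$$
Together with Section C.1 and Theorem 1(a), (c), this shows that the exponents are exact and that $0<e^{\mathrm L}=e^{\mathrm G}=e^{\mathrm M}\le e^{\mathrm S}$.

**C.4. Strict inequality.** By lower semicontinuity, some $t\in\Theta_{K_0}$ satisfies $H(P_t|P^\star)=e^{\mathrm S}$. We use the notation of Section C.2 for this $t$, and set
$$f=p_t\log(p^\star/p_t).$$
Suppose that $e^{\mathrm M}=e^{\mathrm S}$. We shall deduce that $\log(p^\star/p_t)$ is affine, which is impossible.

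*Step 1: $f$ is a Laplace transform on the support of $\mu$.* Let $\mathcal K$ be the cone of the nonnegative functions in $C^2(D)$ which vanish on $A$. Let $h\in\mathcal B$ with $\Phi h\in\mathcal K$. By (C.2), $P_th=0$ and $(1-sh)P_t\in\mathcal C_t$ for small $s>0$. By (2), the relative entropy of this measure is $e^{\mathrm S}+s\int fh\,d\mu+O(s^2)$. It is at least $e^{\mathrm M}=e^{\mathrm S}$, so $\int fh\,d\mu\ge0$.

It follows that $T(\Phi h)=\int fh\,d\mu$ is a well-defined linear form on $\Phi\mathcal B$, nonnegative on $\mathcal K\cap\Phi\mathcal B$. By (C.1) and Lemma C.1, every $\psi\in C^2(D)$ satisfies
$$\psi-\Phi RJ\psi-C\|\psi\|\Phi h_0\in\mathcal K.\tag{C.4}$$

The M. Riesz extension theorem states that, if a vector space is the sum of a subspace and a convex cone, then a linear form on the subspace which is nonnegative on its intersection with the cone extends to a form which is nonnegative on the cone. So $T$ extends to $C^2(D)$, with $T\ge0$ on $\mathcal K$. By (C.4), $T\psi\ge-C\|\psi\|$ for all $\psi$, so $T$ is continuous.

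Therefore $\widehat T(z)=T(m\mapsto e^{m\cdot z})$ extends to an entire function, and $T(\Phi h)=\int\widehat Th\,d\mu$ for all $h\in\mathcal B$. Since $f$ and $\widehat T$ are continuous, they agree on the support of $\mu$.

*Step 2: $f$ is entire along coordinate lines.* Fix $z_i\in I_i$ for $i\ge2$. Let $a(x)$, $b(x)$, $u(x)$ and $w(x)$ be the values of $p_t$, $p^\star$, $f$ and $\widehat T$ at $(x,z_2,\dots,z_q)$. Then $a$ and $b$ are finite sums of real exponentials with positive coefficients. The function $u=a\log(b/a)$ is real-analytic on $\mathbb R$, and $u=w$ on $I_1$. We claim that $u$ extends to an entire function.

If $I_1$ has a finite accumulation point, then $u=w$ and the claim holds. Otherwise, after reflecting the first coordinate if necessary, $I_1$ is unbounded above. Factor out the leading exponentials of $a$ and $b$ and expand the logarithms. For large $x$, this gives an absolutely convergent expansion
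$$u(x)=\sum_{\lambda\in\Lambda}(\alpha_\lambda x+\beta_\lambda)e^{\lambda x},$$
where $\Lambda$ has finitely many points above any given level. Such a series can be differentiated term by term. Unless all its terms vanish, it is equivalent at $+\infty$ to its first nonzero term.

Let $\lambda_0$ be the minimum of $m_1$ over $D$. Let $\Lambda_0$ be the finite set $A_1\cup(\Lambda\cap[\lambda_0,\infty))$, where $A_1$ is the set of first coordinates of the points of $A$. Define
$$\varpi(y)=\prod_{\lambda\in\Lambda_0}(y-\lambda)^2,\qquad\mathcal D=\varpi(d/dx).$$
The operator $\mathcal D$ annihilates the terms with $\lambda\ge\lambda_0$, so $e^{-\lambda_0x}\mathcal Du(x)\to0$ as $x\to\infty$. On the other hand,
$$e^{-\lambda_0x}\mathcal Dw(x)=T\Big(m\mapsto\varpi(m_1)\exp\Big[(m_1-\lambda_0)x+\sum_{i\ge2}m_iz_i\Big]\Big).$$
The argument of $T$ belongs to $\mathcal K$, and so do its increments as $x$ increases. Hence $e^{-\lambda_0x}\mathcal Dw(x)$ is nonnegative and nondecreasing.

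The function $u-w$ has arbitrarily large zeros. By Rolle's theorem, each operator $d/dx-\lambda$ preserves this property. So $\mathcal Du=\mathcal Dw$ along a sequence tending to $+\infty$. Along it, $e^{-\lambda_0x}\mathcal Dw(x)\to0$, and monotonicity forces $\mathcal Dw\equiv0$.

Now $\mathcal Du$ has arbitrarily large zeros, so its expansion has no nonzero term. By analyticity, $\mathcal Du=0$ on $\mathbb R$. Thus $u$ solves a linear differential equation with constant coefficients, and the claim follows.

*Step 3: conclusion.* The function $u/a$ is meromorphic on $\mathbb C$. Its derivative is $b'/b-a'/a$, since this identity holds on $\mathbb R$. The latter function has at most simple poles, whereas the derivative of a meromorphic function has no simple pole. So it has no pole at all, and $a$ and $b$ have the same zeros with the same multiplicities. Both are of exponential type, and Hadamard's factorization theorem gives $b(x)=e^{\alpha x+\beta}a(x)$.

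Consequently, the second derivative $\partial^2g_t/\partial z_1^2$ vanishes on $\mathbb R\times I_2\times\dots\times I_q$. Its product with $(p_tp^\star)^2$ is a finite combination of real exponentials. Counting zeros one variable at a time, we see that it vanishes on $\mathbb R^q$. The same holds for every coordinate, so $g_t$ is a polynomial. Since $|g_t(z)|\le C(1+|z|)$, it is affine.

Hence $p^\star=p_te^{-g_t}$ is a combination of $|A|<K^\star$ functions $e^{m\cdot z}$. But $p^\star$ is a combination of $K^\star$ distinct such functions with positive coefficients, and these functions are linearly independent on $\mathbb R^q$. This contradiction shows that $e^{\mathrm M}<e^{\mathrm S}$, and completes the proof of Theorem 3. $\square$

## REFERENCES

[1] Bahadur, R. R., Zabell, S. L. and Gupta, J. C. (1980). Large deviations, tests, and estimates. In *Asymptotic Theory of Statistical Tests and Estimation* 33–64. Academic Press, New York.

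[2] Boucheron, S. and Gassiat, E. (2006). Error exponents for AR order testing. *IEEE Trans. Inform. Theory* **52** 472–488.

[3] Chambaz, A. (2006). Testing the order of a model. *Ann. Statist.* **34** 1166–1203.

[4] Chambaz, A. and Rousseau, J. (2008). Bounds for Bayesian order identification with application to mixtures. *Ann. Statist.* **36** 938–962.

[5] Csiszár, I. (1984). Sanov property, generalized $I$-projection and a conditional limit theorem. *Ann. Probab.* **12** 768–793.

[6] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[7] Finesso, L., Liu, C.-C. and Narayan, P. (1996). The optimal error exponent for Markov order estimation. *IEEE Trans. Inform. Theory* **42** 1488–1497.

[8] Fuh, C.-D. and Pang, T. Bayesian information criterion for general hidden Markov models: Consistency and optimal error exponents. Preprint, arXiv:2612.43516.

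[9] Gassiat, E. and Boucheron, S. (2003). Optimal error exponents in hidden Markov models order estimation. *IEEE Trans. Inform. Theory* **49** 964–980.

[10] Gassiat, E. and Naulet, Z. (2026). Minimax estimation of the order of separated Gaussian location mixtures. Preprint, arXiv:2612.04129.

[11] Gassiat, E. and van Handel, R. (2013). Consistent order estimation and minimal penalties. *IEEE Trans. Inform. Theory* **59** 1115–1128.

[12] Henna, J. (1985). On estimating of the number of constituents of a finite mixture of continuous distributions. *Ann. Inst. Statist. Math.* **37** 235–240.

[13] Hörmander, L. (1990). *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland, Amsterdam.

[14] Kester, A. D. M. and Kallenberg, W. C. M. (1986). Large deviations of estimators. *Ann. Statist.* **14** 648–664.

[15] Lindsay, B. G. (1983). The geometry of mixture likelihoods: A general theory. *Ann. Statist.* **11** 86–94.

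[16] Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory*. Cambridge Univ. Press.

[17] Zeitouni, O. and Gutman, M. (1991). On universal hypotheses testing via large deviations. *IEEE Trans. Inform. Theory* **37** 285–290.

[18] Zeitouni, O., Ziv, J. and Merhav, N. (1992). When is the generalized likelihood ratio test optimal? *IEEE Trans. Inform. Theory* **38** 1597–1602.

[19] Zhang, Y. and Volgushev, S. (2026). Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. Preprint, arXiv:2604.12087.

[20] Zhu, S., Chen, B., Yang, P. and Chen, Z. (2018). Universal hypothesis testing with kernels: Asymptotically optimal tests for goodness of fit. arXiv:1802.07581.
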